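\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quasiconformal harmonic maps in space]{On the bi-Lipschitz property of quasiconformal harmonic maps in space and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30C65, Secondary 31B05}

\begin{abstract}
We prove that, in dimensions two and three, a quasiconformal mapping between Dini smooth domains satisfying $|Lw|\le B(|\nabla w|^2+|\nabla w|)$ is bi-Lipschitz. Here $L$ is an elliptic operator with continuous coefficients. The statement is false for $n=24$ and for all $n\ge28$, where we construct quasiconformal harmonic polynomial mappings of $\R^n$ with a critical point. For infinitely many $n$ we also construct a quasiconformal harmonic mapping of the unit ball onto itself which is not bi-Lipschitz.
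\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and notation}

We write $\B^n$ for the unit ball of $\R^n$, $\B(x,r)$ for a general ball, and $\delta_D(x)$ for the distance from $x$ to $\partial D$. For a mapping $w$, the numbers $|\nabla w|$ and $l(\nabla w)$ are the largest and the smallest singular values of its derivative. A $C^1$ homeomorphism between domains of $\R^n$ is $K$-quasiconformal (q.c.) if
$$|\nabla w|\le K\,l(\nabla w).$$
Orientation plays no role below. A mapping is harmonic if its components are harmonic. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

A \emph{Dini domain} is a bounded domain which lies locally on one side of the graph of a $C^1$ function whose gradient has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. On such a domain $D$ we consider operators $L=\sum a^{ij}\partial_{ij}$, where the matrix $(a^{ij})$ is symmetric, positive definite and continuous on $\overline D$. We study the inequality
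\begin{equation}\label{ineq}
|Lw|\le B\,(|\nabla w|^2+|\nabla w|).
\end{equation}

We call $P:\R^n\to\R^n$ an \emph{exceptional polynomial} if it is an injective harmonic polynomial mapping, homogeneous of degree $d\ge2$, and $\nabla P(x)$ is invertible for $x\ne0$. By homogeneity such a mapping is q.c., and $\nabla P(0)=0$. For $n\ge3$ injectivity follows from the other conditions, since $P/|P|$ is then a covering map of the simply connected sphere.

\subsection{Background}

Pavlovi\'c \cite{Pa} proved that q.c.\ harmonic selfmappings of the disk are bi-Lipschitz. Our point of departure is Kalaj's extension of this theorem.

\begin{proposition}[\cite{Ka}]\label{kal}
A $C^2$ q.c.\ mapping of the unit disk onto itself with $|\Delta w|\le B|\nabla w|^2$ is bi-Lipschitz.
\end{proposition}

For planar harmonic mappings the target may be any $C^{1,\alpha}$ Jordan domain \cite{BM2}. In space, the Lipschitz half of Proposition~\ref{kal} holds in all dimensions \cite{Ka2}; see also \cite{AM}. The obstacle to the other half is that a harmonic homeomorphism may have a vanishing Jacobian \cite{Wo}. Astala and Manojlovi\'c \cite{AM} proved the bi-Lipschitz property for q.c.\ harmonic gradient selfmappings of $\B^3$. They pointed out that it was unknown whether the Jacobian of a q.c.\ harmonic mapping of the ball can vanish. Bo\v zin and Mateljevi\'c \cite{BM1} showed that it cannot if the outer dilatation is less than $3^{n-1}$. Recently Kalaj and Zhu removed this restriction for $n=3$, by means of the following result.

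\begin{proposition}[\cite{KZhu}]\label{kz}
There is no exceptional polynomial in $\R^3$.
\end{proposition}

Kalaj and Zhong \cite{KZho} proved that a q.c.\ harmonic local diffeomorphism between Dini domains is bi-Lipschitz. Together these results settle the equation $\Delta w=0$ for $n\le3$. For $n\ge4$ the problem is left open in \cite{KZhu}, where only borderline examples, whose Jacobian has zeros on the sphere, are found.

\subsection{Main results}

We prove three theorems.

\begin{theorem}[The main theorem]\label{main}
Let $w$ be a $C^2$ $K$-q.c.\ mapping of a Dini domain $D\subset\R^n$ onto a Dini domain $\Omega\subset\R^n$ which satisfies \eqref{ineq}. Then $w$ is Lipschitz. If $n=2$ or $n=3$, or more generally if $\R^n$ has no exceptional polynomial, then $w$ is bi-Lipschitz. The constants depend only on $D,\Omega,L,K,B$ and a lower bound for $\delta_\Omega(w(x_0))$, where $x_0\in D$ is a fixed point.
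\end{theorem}

\begin{theorem}\label{poly}
{\rm a)} If $P$ is an exceptional polynomial of degree $d$ in $\R^n$, then
$$w=\frac{P}{\sqrt{1+|P|^2-|x|^{2d}}}$$
is a real analytic q.c.\ mapping of $\B^n$ onto itself, with $|\Delta w|\le B|\nabla w|^2$ for some $B$ and with $\nabla w(0)=0$.

{\rm b)} For $n=24$ and for every $n\ge28$ there is an exceptional polynomial of degree $5$ in $\R^n$.
\end{theorem}

\begin{theorem}\label{ball}
For infinitely many $n$ there is a q.c.\ harmonic mapping $w$ of $\B^n$ onto itself, smooth up to the boundary, with $\nabla w(0)=0$. In particular $w$ is not bi-Lipschitz.
\end{theorem}

\begin{remark}
Thus Proposition~\ref{kal} extends to dimension $n$ if and only if $\R^n$ has no exceptional polynomial. Theorem~\ref{ball} gives a negative answer to the question recorded in \cite{AM}, and shows that Pavlovi\'c's theorem does not hold in all dimensions. The dimensions $4\le n\le27$, $n\ne24$, are not decided here.
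\end{remark}

Theorem~\ref{main} is proved in Section~2. A rescaling argument shows that $|\nabla w|\asymp\delta_\Omega(w)/\delta_D$, and barriers show that this quotient is bounded above and below. Rescaling and the use of a convex function of the boundary distance both come from \cite{Ka}. The reduction to homogeneous polynomials appears, for harmonic mappings, in \cite{BM1,KZhu}.

In Section~3 we split $\R^{24}$ into three blocks and multiply each block by a quaternion which depends harmonically on the next one. The Jacobian is then governed by a $3\times3$ determinant, which is positive because a $3$-cycle is an even permutation. In Section~4 we use many blocks, and push the image out to the sphere by a rapidly oscillating term. This last device is in the spirit of Nash's twists; high frequencies are used for a related purpose on planar annuli in \cite{KLZ}. Section~5 contains applications and open problems.

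\section{The proof of the main theorem}

In this section constants depend only on the data listed in Theorem~\ref{main}. We use two standard properties of a $K$-q.c.\ mapping $w:D\to\Omega$. Their constants $C$ and $\alpha\in(0,1]$ depend only on $n$ and $K$. First, for $y,y',y''\in\B(x,\delta_D(x)/2)$ and $t>0$,
\begin{equation}\label{qs}
|y-y'|\le t|y-y''|\ \Longrightarrow\ |w(y)-w(y')|\le C\max(t^\alpha,t^{1/\alpha})\,|w(y)-w(y'')|;
\end{equation}
see \cite[Chapter 11]{He}. Second, the quasihyperbolic distances satisfy
\begin{equation}\label{go}
k_\Omega(w(x),w(y))\le C\max\bigl(k_D(x,y),k_D(x,y)^\alpha\bigr),
\end{equation}
and the same holds for $w^{-1}$ \cite{GO}.

Put $m(x,r)=\max_{|y-x|\le r}|w(y)-w(x)|$. By \eqref{go}, the image of $\B(x,c\,\delta_D(x))$ lies in $\B(w(x),\delta_\Omega(w(x))/2)$, and the image of $\B(x,\delta_D(x)/4)$ contains $\B(w(x),c\,\delta_\Omega(w(x)))$. With \eqref{qs} this gives
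\begin{equation}\label{koebe}
c\,\theta^{1/\alpha}\delta_\Omega(w(x))\le m(x,\theta\delta_D(x))\le C\theta^\alpha\delta_\Omega(w(x)),\qquad 0<\theta\le1/4 .
\end{equation}

The proof rests on three lemmas. The first is an interior estimate of Heinz type.

\begin{lemma}\label{grad}
There is $\varepsilon_0>0$ such that, if $\overline{\B(x,r)}\subset D$ and $\mu=\osc_{\B(x,r)}w\le\varepsilon_0$, then $|\nabla w|\le C\mu/r$ in $\B(x,r/2)$.
\end{lemma}

\begin{proof}
The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>n$ gives
$$\rho|\nabla w(y)|\le C_1\Bigl(\osc_{\B(y,\rho)}w+\rho^2\sup_{\B(y,\rho)}|Lw|\Bigr).$$
Let $Q$ be the maximum of $(r-|y-x|)|\nabla w(y)|$ on $\overline{\B(x,r)}$. Let it be attained at $y$, and put $s=r-|y-x|$. For $\theta\le1/2$ we have $|\nabla w|\le2Q/s$ in $\B(y,\theta s)$. Hence
$$\theta Q\le C_1\bigl(\mu+B\theta^2(4Q^2+2Qs)\bigr).$$
If $Q\ge4C_1\mu$, we may take $\theta=2C_1\mu/Q$, and obtain $1\le B(16C_1^2\mu+4C_1\theta\diam D)$. For small $\varepsilon_0$ this forces $\theta\ge c$. Thus $Q\le C\mu$.
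\end{proof}

\begin{lemma}\label{inter}
We have $|\nabla w|\le C\,\delta_\Omega(w)/\delta_D$. If $\R^n$ has no exceptional polynomial, then also $|\nabla w|\ge c\,\delta_\Omega(w)/\delta_D$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{grad} and \eqref{koebe}, with a fixed small $\theta$. For the lower bound it suffices, by \eqref{koebe}, to find $\theta\in(0,1/4]$ such that $r|\nabla w(x)|\ge m(x,r)/2$ for $r=\theta\delta_D(x)$, for all $x$ and all admissible $w$.

Suppose there is no such $\theta$. Then there are $w_k$, $x_k\to x_\infty\in\overline D$ and $r_k=\theta_k\delta_D(x_k)$ with $\theta_k\to0$ such that
$$u_k(y)=\frac{w_k(x_k+r_ky)-w_k(x_k)}{m_k}$$
satisfies $|\nabla u_k(0)|<1/2$. Here $m_k$ is $m(x_k,r_k)$ for the mapping $w_k$, and $m_k\to0$ by \eqref{koebe}.

Fix $R\ge1$. By \eqref{qs}, for large $k$ the oscillation of $w_k$ on $\B(x_k,2Rr_k)$ is at most $CR^{1/\alpha}m_k$. So Lemma~\ref{grad} bounds $\nabla u_k$ on $\B(0,R)$, and there
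$$\Bigl|\sum a^{ij}(x_k+r_ky)\,\partial_{ij}u_k\Bigr|\le B\bigl(m_k|\nabla u_k|^2+r_k|\nabla u_k|\bigr)\to0 .$$
A subsequence therefore converges, weakly in $W^{2,p}_{\rm loc}$ and strongly in $C^1_{\rm loc}$, to an entire solution $U$ of $\sum a^{ij}(x_\infty)\partial_{ij}U=0$. We have $U(0)=0$, $\max_{|y|\le1}|U|=1$ and $|U(y)|\le C(1+|y|)^{1/\alpha}$. Hence $U$ is a polynomial of some degree $d\ge1$.

Let $P=\lim_{R\to\infty}R^{-d}U(R\,\cdot)$ be its leading part. The inequality $|\nabla w|\le K\,l(\nabla w)$ and property \eqref{qs} pass to $U$, and then to $P$. Since $P$ is nonconstant, \eqref{qs} shows that it is injective. So $\nabla P(y)y=dP(y)\ne0$ for $y\ne0$, and therefore $\nabla P(y)$ is invertible. After a linear change of variables $P$ is harmonic. Our hypothesis gives $d=1$. Then $U$ is linear and $|\nabla U(0)|=1$, a contradiction.
\end{proof}

\begin{lemma}\label{bdry}
We have $\delta_\Omega(w(x))\asymp\delta_D(x)$ for $x\in D$.
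\end{lemma}

\begin{proof}
We use Lieberman's regularized distance \cite{Li}. This is a function $\rho\in C^2(\Omega)$ with $\rho\asymp\delta_\Omega$ such that, near $\partial\Omega$,
$$|\nabla\rho|\asymp1,\qquad|\nabla^2\rho|\le C\omega(\rho)/\rho ,$$
where $\omega$ is a Dini modulus. Let $\sigma$ be the corresponding function for $D$. We may take the same $\omega$ for both domains, with $\omega(t)\ge t$. Put $u=\rho\circ w$.

By \eqref{go} for $w$ and $w^{-1}$, we have $u\to0$ as $\sigma\to0$, and $u$ is bounded below on each set $\{\sigma\ge s\}$. Both statements are uniform in $w$. So it is enough to work in a fixed thin collar $\{0<\sigma<s\}$. There $|\nabla u|\ge c\,l(\nabla w)\ge c|\nabla w|/K$, and the chain rule and \eqref{ineq} give
$$|Lu|\le C_2\Bigl(\frac{\omega(u)}u|\nabla u|^2+|\nabla u|\Bigr).$$
Define
$$\varphi_\pm(t)=\int_0^t\exp\Bigl(\pm\Lambda\int_0^\tau\frac{\omega(r)}r\,dr\Bigr)d\tau .$$
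Then $\varphi_\pm(t)\asymp t$ on bounded intervals, and $\varphi_\pm''=\pm\Lambda\varphi_\pm'\,\omega(t)/t$. For large $\Lambda$ we obtain in the collar
$$\pm L\varphi_\pm(u)\ge-C_2|\nabla\varphi_\pm(u)|,\qquad \pm L\varphi_\pm(\sigma)>C_2|\nabla\varphi_\pm(\sigma)| .$$
Consequently, for any $A>0$, each of the functions
$$\varphi_+(u)-A\varphi_-(\sigma),\qquad\varphi_+(\sigma)-A\varphi_-(u)$$
has strictly positive $L$ at its critical points, and so has no local maximum in the collar. Both tend to $0$ at $\partial D$. For large $A$ both are negative on $\{\sigma=s\}$. Hence both are nonpositive, and $u\asymp\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{inter} and~\ref{bdry} give $|\nabla w|\le C$. If there is no exceptional polynomial, they also give $l(\nabla w)\ge c$. Since Dini domains are quasiconvex, the Lipschitz and bi-Lipschitz bounds follow.

In the plane a homogeneous harmonic mapping has the form $az^d+b\bar z^d$, which is not injective for $d\ge2$. For $n=3$ we apply Proposition~\ref{kz}. For completeness, here is the argument of \cite{KZhu} in Cartesian form.

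Let $P$ be exceptional in $\R^3$ and put $J=|\det\nabla P|$. The matrices $\Gamma_k=(\nabla P)^{-1}\partial_k\nabla P$ have entries $\Gamma^i_{jk}$ symmetric in $j,k$, and
$$\partial_k\log J=\tr\Gamma_k,\qquad\Delta\log J=-\sum_k\tr\Gamma_k^2 .$$
We may assume that $J|_{S^2}$ is smallest at $e_3$. At that point $\Delta\log J\ge3(d-1)>0$. Homogeneity, harmonicity and minimality give, respectively,
$$\Gamma_3=(d-1)I,\qquad\Gamma^i_{11}+\Gamma^i_{22}=-(d-1)\delta_{i3},\qquad\Gamma^1_{1k}+\Gamma^2_{2k}=0\quad(k=1,2).$$
These relations make the upper left $2\times2$ blocks of $\Gamma_1$ and $\Gamma_2$ symmetric. Hence
$$\sum_k\tr\Gamma_k^2\ge3(d-1)^2+2(d-1)(\Gamma^3_{11}+\Gamma^3_{22})=(d-1)^2>0,$$
a contradiction.
\end{proof}

\section{Exceptional polynomials}

Both of our constructions have the following form. Let $x=(x_1,\dots,x_m)$ with $x_i\in\R^N$, and let $y$ be a further variable, possibly absent. Put
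$$t_j=|x_j|^2,\qquad E_j=x_j\cdot\nabla_{x_j},\qquad E_\xi=\sum_j\xi_jE_j\quad(\xi\in\R^m).$$
Let $\Lambda$ be a linear map from $\R^s$ to the $N\times N$ matrices with $|\Lambda(a)v|=|a||v|$. Let $G\subset O(N)$ be a closed group containing $\Lambda(a)^{-1}\Lambda(b)$ for all unit vectors $a,b$.

\begin{lemma}\label{twist}
Let $A_1,\dots,A_m$ be nonvanishing $C^1$ functions of $(x,y)$ with values in $\R^s$, invariant under the action of $G$ on each $x_j$. Suppose that at some point the derivatives of all the mappings $\Lambda(A_i)x_i$ vanish in the direction $v=(v_1,\dots,v_m,v_0)$, where $v_0$ is the $y$-component. Then the numbers $\xi_i=-\partial_v\log|A_i|$ satisfy
$$\partial_vA_i=E_\xi A_i+\partial_{v_0}A_i,\qquad|v_i|=|x_i|\,|\partial_vA_i|/|A_i| .$$
In particular, if $y$ is absent and $v\ne0$, then $\xi\ne0$ and
\begin{equation}\label{ker}
\xi_i+E_\xi\log|A_i|=0,\qquad i=1,\dots,m .
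\end{equation}
\end{lemma}

\begin{proof}
We have $v_i=-\Lambda(A_i)^{-1}\Lambda(\partial_vA_i)x_i$, which gives the formula for $|v_i|$. Write $\partial_vA_i=-\xi_iA_i+b_i$ with $b_i\perp A_i$. Then $v_i=\xi_ix_i-\Lambda(A_i)^{-1}\Lambda(b_i)x_i$. The last term is tangent to the $G$-orbit of $x_i$, so it does not contribute to the derivative of an invariant function. The remaining assertions follow.
\end{proof}

We also need the polynomials
$$Y_{p,q}(t,t')=t^2-\frac{2(p+2)}q\,tt'+\frac{p(p+2)}{q(q+2)}\,t'^2 .$$
For $u\in\R^p$ and $u'\in\R^q$, direct differentiation shows that
\begin{equation}\label{Y}
Y_{p,q}(|u|^2,|u'|^2)\quad\text{and}\quad Y_{p+2,q}(|u|^2,|u'|^2)\,u\quad\text{are harmonic.}
\end{equation}

Let $\HH$ denote the quaternions. We use the Hopf maps
$$\HH\ni q\mapsto q\ii\bar q\in\R^3,\qquad\HH^2\ni(q,q')\mapsto(2\bar qq',\,|q|^2-|q'|^2)\in\R^5 .$$
Each has harmonic components whose gradients are orthogonal and of equal length. So a harmonic polynomial composed with either map is harmonic. The norm of each map is the square of the norm of its argument.

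The next lemma will supply the dimensions beyond $24$.

\begin{lemma}\label{tail}
For every $p\ge4$ there is a $p\times p$ matrix $\mathcal M(q)$, whose entries are homogeneous harmonic quartics in $q\in\HH$, with the following property. If $\tau\ge0$, $(q,\tau)\ne0$, and $S$ is a symmetric matrix with $\tau I\le S\le5\tau I$, then $\mathcal M(q)+S$ is invertible and
$$|(\mathcal M(q)+S)^{-1}|\le C/(|q|^4+\tau).$$
\end{lemma}

\begin{proof}
Let $h=q\ii\bar q$, and let $\alpha,\lambda,\mu$ be the columns of $3hh^T-|h|^2I$, regarded as imaginary quaternions. They are harmonic quartics, and
$$\re(\bar\lambda\alpha^{-1}\mu)=\det(\alpha,\lambda,\mu)/|\alpha|^2=2|h|^6/|\alpha|^2>0\qquad(q\ne0).$$
Write $\R^p=\HH^k\oplus V$, where $k\ge1$ and $V$ is a real subspace of $\HH$ with orthogonal projection $\Pi$. For small $\delta>0$ put
$$\mathcal M(q)(u_1,\dots,u_k,z)=\bigl(\alpha u_1+\delta\mu z,\ \alpha u_2,\dots,\alpha u_k,\ -\delta\,\Pi(\bar\lambda u_1)\bigr).$$
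By homogeneity and compactness it is enough to prove invertibility. This is clear for $q=0$, so let $|q|=1$.

Suppose that $(\mathcal M+S)u=0$ with $u=(u',z)\ne0$. Since $\alpha$ is imaginary, the scalar product with $u$ gives $\tau\le C\delta$. The first $k$ rows then give $|u'|\le C\delta|z|$ and $u_1=-\delta\alpha^{-1}\mu z+O(\tau|z|)$. In particular $z\ne0$. The scalar product of the last row with $z$ gives
$$0\ge\bigl(\delta^2\re(\bar\lambda\alpha^{-1}\mu)+\tau-C\delta\tau\bigr)|z|^2 ,$$
which is impossible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
a) The mapping $P/|P|$ is a diffeomorphism of the unit sphere. For $|\zeta|=1$, the point $w(r\zeta)$ has the direction of $P(\zeta)$, and
$$|w(r\zeta)|^2=\frac{|P(\zeta)|^2r^{2d}}{1+(|P(\zeta)|^2-1)r^{2d}} .$$
This increases from $0$ to $1$, with positive derivative for $r>0$. So $w$ is a homeomorphism of the closed ball, and $\nabla w$ is invertible away from $0$. Near the origin $w=P+O(|x|^{3d})$. Hence $|\nabla w|\asymp l(\nabla w)\asymp|x|^{d-1}$ and $|\Delta w|\le C|x|^{3d-2}$ on the whole ball, which proves a).

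b) Write a point of $\R^n$ as $(x_1,x_2,x_3,y)$, with $x_i\in\HH^2$ and $y\in\R^p$, $p=n-24$. The indices $1,2,3$ are taken modulo $3$. If $n=24$, all terms involving $y$ or $\eta$ are omitted. Constants may depend on $n$, but not on the parameters $0<\eta\le\varepsilon$ introduced below.

\emph{Step 1: the first $24$ components.} Let $(h_1,\dots,h_5)$ be the Hopf map on $\HH^2$, and put
$$a=(h_1^2-h_2^2)\,\ii+2h_1h_2\,\mathbf j+\bigl(2(h_3^2+h_4^2+h_5^2)-3(h_1^2+h_2^2)\bigr)\mathbf k .$$
This is a harmonic quartic on $\HH^2$ with imaginary values. It is invariant under left multiplication by unit quaternions. It vanishes only at the origin, so $|a(x_j)|\asymp t_j^2$. Define $P_i=A_ix_i$ for $i=1,2,3$, where
$$A_i=a(x_{i+1})+\varepsilon Y_{10,8}(t_i,t_{i+1})+\varepsilon^3Y_{8,8}(t_{i-1},t_{i+1})+\eta Y_{p,8}(|y|^2,t_{i+1}).$$
By \eqref{Y}, each $P_i$ is harmonic and homogeneous of degree $5$.

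We compare $A_i$ with
$$A_i^0=a(x_{i+1})+\varepsilon t_i^2+\varepsilon^3t_{i-1}^2+\eta|y|^4 .$$
Since $a$ is imaginary,
\begin{equation}\label{size}
|A_i^0|\asymp t_{i+1}^2+\varepsilon t_i^2+\varepsilon^3t_{i-1}^2+\eta|y|^4 .
\end{equation}
The difference $A_i-A_i^0$ is a linear combination of monomials $\gamma t\,t_{i+1}$ and $\gamma t_{i+1}^2$, where $\gamma t^2$ is one of the three real terms of $A_i^0$. Since $\gamma\le\varepsilon$ and $\gamma t\,t_{i+1}\le\sqrt\gamma\,(\gamma t^2+t_{i+1}^2)$, we get
$$|A_i-A_i^0|+|E_j(A_i-A_i^0)|\le C\sqrt\varepsilon\,|A_i^0| .$$
Also $|E_jA_i^0|\le4|A_i^0|$. So for small $\varepsilon$ we have $A_i\ne0$ away from the origin. Moreover, the matrices $M_{ij}=E_j\log|A_i|$ and $M^0_{ij}=E_j\log|A^0_i|$ differ by $O(\sqrt\varepsilon)$.

All entries of $M^0$ lie in $[0,4]$. By \eqref{size},
$$M^0_{i,i-1}\,M^0_{i-1,i}\le C\,\frac{\varepsilon^3t_{i-1}^2}{|A_i^0|}\cdot\frac{t_i^2}{|A^0_{i-1}|}\le C\varepsilon .$$
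Now expand $\det(I+M^0)$. The identity permutation contributes at least $1$, the two $3$-cycles contribute nonnegative terms, and the transpositions contribute $O(\varepsilon)$. We may therefore fix $\varepsilon$ so small that, for all $\eta\le\varepsilon$,
\begin{equation}\label{det}
\det(I+M)\ge1/2,\qquad|(I+M)^{-1}|\le C .
\end{equation}
We use Lemma~\ref{twist} with $\Lambda$ the left multiplication and $G$ the group of unit quaternions. For $n=24$, it shows that $P=(P_1,P_2,P_3)$ has invertible derivative away from $0$. So $P$ is exceptional.

\emph{Step 2: the remaining components.} Let $p\ge4$. Let $q\in\HH$ be the first component of $x_1$, and let $z\in\R^{n-4}$ consist of all the other coordinates, including $y$. Put
$$P_0=\bigl(\mathcal M(q)+\kappa Y_{n-2,4}(|z|^2,|q|^2)\bigr)y .$$
This is harmonic and homogeneous of degree $5$. With $\tau=\kappa|z|^4$ we have
$$\nabla_yP_0=\mathcal M(q)+\kappa\bigl(|z|^4I+4|z|^2yy^T\bigr)+O\bigl(\sqrt\kappa\,(|q|^4+\tau)\bigr).$$
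By Lemma~\ref{tail} we can fix $\kappa>0$ so that $\nabla_yP_0$ is invertible away from the origin.

Let $P=(P_1,P_2,P_3,P_0)$, and suppose that $\partial_vP=0$ at a nonzero point. Write $v=(v',v_0)$. The last component and homogeneity give
$$|v_0|\le C|v'| .$$
For the other components put $\beta=\max_i|\nabla_yA_i|/|A_i|$. Lemma~\ref{twist} gives $(I+M)\xi=-(\partial_{v_0}\log|A_i|)_i$, so $|\xi|\le C\beta|v_0|$ by \eqref{det}. The same lemma then gives $|v'|\le C\beta|x||v_0|$. By \eqref{size} and Young's inequality,
$$\beta|x|\le C\,\frac{\eta|y|^3|x|+\eta|y||x|^3}{\varepsilon^3|x|^4+\eta|y|^4}\le C\varepsilon^{-3}\eta^{1/4}.$$
For small $\eta$ the two bounds force $v=0$. Hence $P$ is exceptional.
\end{proof}

\section{A harmonic mapping of the ball onto itself}

In this section $n=mN$, the variable $y$ is absent, $G=O(N)$ and $r=|x|$. We take $s=\binom m2+2$, and let $N$ be a multiple of $2^s$. Then $\Lambda$ exists: use left multiplication on copies of the Clifford algebra of $\R^s$. The unit sphere corresponds to the simplex $\Sigma=\{t_j\ge0,\ \sum t_j=1\}$.

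A function $f$ of $t=(t_1,\dots,t_m)$ may also be regarded as a function on $\R^{n+2}$, by letting $x_i$ range over $\R^{N+2}$. We call $f$ \emph{$i$-harmonic} if it is harmonic there. In that case $fx_i$ is harmonic in $\R^n$, because $\Delta_{\R^n}(fx_i)=(\Delta_{\R^{n+2}}f)\,x_i$.

The Poisson integral in $\B^{n+2}$ extends every smooth $f$ on $\Sigma$ to an $i$-harmonic function $\mathcal P_if$, smooth on the closed ball. Let $\mu_i$ be the measure on $\Sigma$ induced by $S^{n+1}$, and let $\mathcal Q$ be the space of polynomials of degree at most $2$ on $\Sigma$. Invariant spherical harmonics are polynomials in $t$. Therefore
\begin{equation}\label{mom}
f\perp\mathcal Q\ \text{ in }L^2(\mu_i)\quad\Longrightarrow\quad\mathcal P_if=O(r^6).
\end{equation}

We first construct the leading part of the mapping.

\begin{lemma}\label{lead}
There is $m$ such that the following holds for all large $N$. There are $i$-harmonic homogeneous quadratic polynomials $H_i(t)$ with values in $\R^{s-2}$, and a homogeneous quartic $W(t)$, such that $|H_i|>0$ and $W>0$ for $x\ne0$, and

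{\rm a)} $\sum_j|E_j\log(|H_i|^2/W)|\le1/10$;

{\rm b)} the function $p=\sum_it_i|H_i|^2$ equals $1$ at the vertices of $\Sigma$ and is less than $1$ elsewhere on $\Sigma$.
\end{lemma}

\begin{proof}
Let $N\ge m\ge14$. The constants in this proof are absolute. Put
$$f_{jl}=(t_j-t_l)^2-\frac2{N+2}(t_j^2+t_l^2),\qquad\tilde f_{il}=(t_i-t_l)^2-\frac4{N+4}\,t_i^2 .$$
These are multiples of $Y_{N,N}(t_j,t_l)$ and $Y_{N+2,N}(t_i,t_l)$. Let $W=\sum_{j<l}f_{jl}^2$. Let $H_i$ have one component for each pair of indices: $\tilde f_{il}$ for a pair $\{i,l\}$, and $f_{jl}$ for a pair not containing $i$. Then $H_i$ is $i$-harmonic. Set
$$u_{jl}=(t_j+t_l)/\sqrt N,\qquad g_{jl}=|t_j-t_l|+u_{jl},\qquad t_*=\max_jt_j .$$
We claim that
\begin{equation}\label{W}
W\ge c\sum_{j<l}g_{jl}^4\ge c'\,m^2t_*^4/N^2 .
\end{equation}
For the second inequality, either all $t_j\ge t_*/2$, or some $g_{jl}\ge t_*/2$; in the latter case use $N\ge m$.

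For the first, consider three indices, say with $t_1\le t_2\le t_3$. If $t_1\le t_3/2$, then $f_{13}\ge t_3^2/8$. Otherwise write $f_{jl}=D_{jl}^2-R_{jl}^2$, with $D_{jl}=|t_j-t_l|$ and $R_{jl}\asymp t_3/\sqrt N$. We have $D_{12}+D_{23}-D_{13}=0$, whereas $R_{12}+R_{23}-R_{13}\ge R_{12}$. So some $|D_{jl}-R_{jl}|$ is at least $R_{12}/3$. In both cases the largest of the three $|f_{jl}|$ is at least $ct_3^2/N$. Since $g_{jl}^2\le C(|f_{jl}|+t_3^2/N)$, it is also at least $cg_{jl}^2$ for each of the three pairs. Squaring and summing over all triples proves \eqref{W}.

Next let
$$e_{il}=\tilde f_{il}-f_{il}=\frac{2(t_l^2-t_i^2)}{N+2}+\frac{8t_i^2}{(N+2)(N+4)} .$$
Omitting the indices of the pair, we have
$$|f|\le Cg^2,\qquad|E_jf|\le C\sqrt N\,ug,\qquad|e|\le Cug/\sqrt N,\qquad|E_je|\le Cu^2 .$$
Only two of the operators $E_j$ act nontrivially on each pair. Since $|H_i|^2-W=\sum_l(2f_{il}e_{il}+e_{il}^2)$, we obtain
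$$\sqrt N\,\bigl||H_i|^2-W\bigr|+\sum_j\bigl|E_j(|H_i|^2-W)\bigr|\le C\sum_lu_{il}g_{il}^3 .$$
We also have $\sum_j|E_jW|\le C\sqrt N\,W$. By H\"older's inequality and \eqref{W},
$$\sum_lu_{il}g_{il}^3\le C\,(mt_*^4/N^2)^{1/4}\,W^{3/4}\le Cm^{-1/4}W .$$
Hence
$$\bigl||H_i|^2/W-1\bigr|+\sum_j\bigl|E_j(|H_i|^2/W)\bigr|\le Cm^{-1/4}.$$
We fix $m$ so large that $H_i\ne0$ and a) holds.

As $N\to\infty$, the function $p$ converges in $C^1(\Sigma)$ to $\sum_{j<l}(t_j-t_l)^4$. This limit is at most $(m-1)t_*$, with equality at the vertices. So it has strict maxima at the vertices, with negative derivative in every direction into $\Sigma$. By symmetry $p$ takes the same value at all vertices. For large $N$ it is therefore strictly smaller elsewhere. Multiplying all the $H_i$ by one constant gives b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Fix $m$ and $N$ as in Lemma~\ref{lead}. Put
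$$C_0=\sup_{x\ne0}\sum_j|E_j\log W|,\qquad\varepsilon_1=1/(12+8C_0).$$
We shall take $w_i=\Lambda(A_i)x_i$ with $A_i=(U_i,V_i)\in\R^{s-2}\times\mathbb C$. Here $U_i$ is close to $H_i$, and $V_i$ is concentrated near the boundary.

\emph{Step 1: a correction near the vertices.} Let $\chi=\prod_j\chi_0((1-t_j)/\eta)$, where $0\le\chi_0\le1$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Define $\psi\ge0$ on $\Sigma$ by
$$(1+\psi)^2p=1-\chi^2(1-p).$$
On each of the spheres $S^{n+1}$, the function $\psi$ is supported within distance $O(\sqrt\eta)$ of the set lying over the vertices, and $1-p$ vanishes to second order on that set. So, as $\eta\to0$, $\psi$ stays bounded in $C^2$ and tends to $0$ in $C^1$. Hence it tends to $0$ in $C^{1,1/2}$.

Fix a smooth $\theta\ge0$, $\theta\not\equiv0$, supported in the interior of $\Sigma$. There is a unique $q_i$ with components in $\mathcal Q$ such that $\psi H_i+\theta q_i\perp\mathcal Q$ in $L^2(\mu_i)$, and $q_i\to0$ as $\eta\to0$. Put
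$$U_i=H_i+\mathcal P_i(\psi H_i+\theta q_i).$$
By Schauder estimates and \eqref{mom},
$$|U_i-H_i|+r|\nabla(U_i-H_i)|=o(1)\,r^4$$
uniformly in the closed ball. So for small $\eta$ we have $U_i\ne0$ for $x\ne0$, and
\begin{equation}\label{U}
r\,\bigl|\nabla\log(|U_i|/|H_i|)\bigr|\le\varepsilon_1 .
\end{equation}
On $\Sigma$ the function $\tilde p=\sum t_i|U_i|^2$ equals $1-\chi^2(1-p)$ outside $\supp\theta$. On $\supp\theta$, for small $\eta$, we have $\chi=1$ and $\tilde p<1$. Therefore there is a smooth $\gamma\ge0$ on $\Sigma$, $\gamma\not\equiv0$, vanishing near the vertices, with
\begin{equation}\label{gam}
(1+\gamma^2)\,\tilde p=1 .
\end{equation}
From now on $\eta$ is fixed, and $o(1)$ refers to a new parameter $\nu\to\infty$.

\emph{Step 2: the oscillating term.} Let $b_i=\gamma|U_i|$ and $\phi=\sum_jjt_j$ on $\Sigma$. The spherical gradient of $\phi$ has length $\kappa=2(\sum j^2t_j-\phi^2)^{1/2}$, which vanishes only at the vertices. So $\kappa\ge c$ near $\supp\gamma$. Put
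$$V_i=\mathcal P_i\Bigl(b_i\,\frac{e^{\ii\nu\phi}+\pi_i}{1+\bar\pi_ie^{\ii\nu\phi}}\Bigr),$$
where $\pi_i\in\mathcal Q\otimes\mathbb C$ and $\max_\Sigma|\pi_i|\le1/2$. Then $|V_i|=b_i$ on the sphere.

We choose $\pi_i$ so that the boundary function is orthogonal to $\mathcal Q$. The fraction equals
$$\pi_i+(1-|\pi_i|^2)\sum_{k\ge1}(-\bar\pi_i)^{k-1}e^{\ii k\nu\phi}.$$
Integration by parts on $S^{n+1}$ shows that the series contributes $O(\nu^{-4})$ to the moments, uniformly in $\pi_i$. The form $\int b_i\pi\bar q\,d\mu_i$ is positive definite on $\mathcal Q\otimes\mathbb C$. So the orthogonality condition takes the form $\pi_i=T(\pi_i)$, with $T$ continuous and of size $O(\nu^{-4})$. Brouwer's theorem gives a solution $\pi_i=O(\nu^{-4})$. For this choice $V_i=O(r^6)$, by \eqref{mom}.

\emph{Step 3: the size of $V_i$.} Put $\varrho=-\log r$, and extend functions on $\Sigma$ to be homogeneous of degree $0$. Over a neighborhood of $\supp\gamma$ let
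$$\Phi=\ii\phi-\kappa\varrho-\ii\varrho^2\,\frac{\nabla_S\phi\cdot\nabla_S\kappa}{2\kappa},$$
where $\nabla_S$ is the spherical gradient. Then $\nabla\Phi\cdot\nabla\Phi=O(\varrho^2)$ and $\re\Phi=-\kappa\varrho$. Since $\partial_\varrho\Phi=-\kappa\ne0$ on the sphere, there is a smooth $b_i'$ on $\Sigma$, supported in $\supp\gamma$, such that $\beta_i=b_i+\varrho b_i'$ satisfies
$$2\nabla\Phi\cdot\nabla\beta_i+\beta_i\,\Delta_{\R^{n+2}}\Phi=0\qquad\text{for }r=1 .$$
Let $Z_i$ be $e^{\nu\Phi}\beta_i$ times a radial cutoff which equals $1$ for $r\ge1/2$ and $0$ for $r\le1/4$. Then
$$|\Delta_{\R^{n+2}}Z_i|\le C(1+\nu\varrho)^2e^{-c\nu\varrho},$$
which tends to $0$ in every $L^q$, $q<\infty$. The boundary values of $R_i=V_i-Z_i$ are $O(\nu^{-2})$ in $C^2$. The global $W^{2,q}$ estimate gives
\begin{equation}\label{R}
\|R_i\|_{C^1}=o(1),\qquad|R_i|=o(\varrho+1/\nu).
\end{equation}

For $r\ge1/2$ put $\sigma=\gamma e^{-\nu\kappa\varrho}$, and write $|A_i|^2/|U_i|^2=1+\sigma^2+\rho_i$. Then
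$$|U_i|^2\rho_i=e^{-2\nu\kappa\varrho}(\varrho\gamma e_i+\varrho^2e_i')+2\re(\bar Z_iR_i)+|R_i|^2 ,$$
where $e_i,e_i'$ are smooth, independent of $\nu$, and supported over $\supp\gamma$. By \eqref{R} and $|\nabla Z_i|\le C\nu e^{-c\nu\varrho}$, the last two terms are $o(1)$ in $C^1$. Consequently
$$\rho_i=o(1),\qquad\rho_i=O(\varrho+1/\nu),\qquad\nabla_S\rho_i=o(1),\qquad r\partial_r\rho_i=O(\sigma)+o(1).$$
Moreover
$$\nabla_S\sigma^2=O(\sigma),\qquad r\partial_r\sigma^2=2\nu\kappa\sigma^2,\qquad\nu\sigma^2(\varrho+1/\nu)=O(\sigma).$$
It follows that
\begin{equation}\label{log}
\begin{gathered}
\log|A_i|=\log|U_i|+\tfrac12\log(1+\sigma^2)+h_i,\\
\nabla_Sh_i=o(1),\qquad r\partial_rh_i=O(\sigma)+o(1).
\end{gathered}
\end{equation}
On $r\le3/4$ the $i$-harmonic function $V_i$ tends to $0$ uniformly, and it vanishes to order $6$ at the origin. Hence \eqref{log} also holds for $0<r\le1/2$, with $\sigma$ replaced by $0$.

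\emph{Step 4: the Jacobian.} Suppose that $\xi$ solves \eqref{ker} at a point with $0<r\le1$. Write $\xi_j=\xi_0+\xi_j'$, where $\xi_0=\sum t_j\xi_j/r^2$, and let $\|\xi'\|=\max_j|\xi_j'|$. Then $E_\xi=\xi_0\,r\partial_r+E_{\xi'}$. The vector $E_{\xi'}$ is tangent to the sphere of radius $r$ and has length at most $r\|\xi'\|$.

Recall that $r\partial_r\log|H_i|=4$. By Lemma~\ref{lead}~a), \eqref{U} and \eqref{log}, for large $\nu$ the equations \eqref{ker} become
\begin{equation}\label{sys}
\xi_i'+(5+\lambda)\xi_0+\ell=\epsilon_i,\qquad|\epsilon_i|\le\tfrac14\|\xi'\|+(2\varepsilon_1+C\sigma)|\xi_0| .
\end{equation}
Here
$$\lambda=\frac{\nu\kappa\sigma^2}{1+\sigma^2}\ge c\nu\sigma^2,\qquad\ell=\tfrac12E_{\xi'}\log\bigl(W(1+\sigma^2)\bigr)$$
do not depend on $i$, and $|\ell|\le(C_0+C\sigma)\|\xi'\|$.

A weighted mean of the $\xi'_j$ is zero, so $\|\xi'\|\le\max_{i,j}|\xi_i'-\xi_j'|$. Subtracting two of the equations \eqref{sys} therefore gives
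$$\|\xi'\|\le4(2\varepsilon_1+C\sigma)|\xi_0| .$$
Inserting this in \eqref{sys}, and using that $\sigma$ is bounded, we get
$$(5+\lambda)|\xi_0|\le\bigl((12+8C_0)\varepsilon_1+C\sigma\bigr)|\xi_0|=(1+C\sigma)|\xi_0| .$$
For large $\nu$ we have $C\sigma\le1+\lambda$. Hence $\xi_0=0$, and then $\xi=0$.

By Lemma~\ref{twist}, $\nabla w$ is invertible on $\overline{\B^n}\setminus\{0\}$. The same computation with $A_i=(H_i,0)$ shows that the homogeneous quintic $P=(\Lambda(H_i,0)x_i)_i$ has invertible derivative away from $0$.

\emph{Step 5: conclusion.} The mapping $w$ is harmonic and smooth on $\overline{\B^n}$, and it vanishes only at $0$. On the sphere $|w|^2=(1+\gamma^2)\tilde p=1$, by \eqref{gam}. So $|w|<1$ inside, by the maximum principle. Thus $w$ is a proper local diffeomorphism of $\B^n\setminus\{0\}$ into itself. This set is simply connected, so $w$ is a homeomorphism of $\B^n$ onto itself. Finally, $w=P+O(r^7)$ near the origin. Hence $|\nabla w|\asymp l(\nabla w)\asymp r^4$ on the whole ball, so $w$ is q.c.\ and $\nabla w(0)=0$. Every sufficiently large multiple $N$ of $2^s$ is admissible, which gives infinitely many dimensions.
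\end{proof}

\section{Applications}

In \cite{Ka}, Proposition~\ref{kal} is applied to harmonic maps between surfaces. Theorem~\ref{main} has a similar consequence, which includes three-dimensional domains.

\begin{corollary}
Let $n\in\{2,3\}$, and let $g$ and $h$ be $C^1$ Riemannian metrics on the closures of Dini domains $D,\Omega\subset\R^n$. Then every $C^2$ q.c.\ harmonic map of $(D,g)$ onto $(\Omega,h)$ is bi-Lipschitz.
\end{corollary}

\begin{proof}
With summation over repeated indices, the harmonic map equation reads
$$g^{ij}\partial_{ij}w^k=g^{ij}\,{}^g\Gamma^l_{ij}\,\partial_lw^k-g^{ij}\,{}^h\Gamma^k_{ab}(w)\,\partial_iw^a\partial_jw^b .$$
The Christoffel symbols are bounded, so \eqref{ineq} holds with $L=g^{ij}\partial_{ij}$. Both metrics are comparable to the Euclidean one.
\end{proof}

In the other direction, the Lewy and Liouville theorems proved for $\R^3$ in \cite{KZhu} do not extend to all dimensions. The next statement is immediate from Theorem~\ref{poly}~b).

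\begin{corollary}
For $n=24$ and for $n\ge28$ there is a q.c.\ harmonic homeomorphism of $\R^n$ which is not affine and whose Jacobian has a zero.
\end{corollary}

\subsection{Open problems}
a) Does $\R^n$ have an exceptional polynomial for $4\le n\le27$, $n\ne24$? By Theorems~\ref{main} and~\ref{poly}, this is exactly what remains to be decided in order to know in which dimensions Proposition~\ref{kal} holds.

b) The dimensions obtained in Theorem~\ref{ball} are very large. Does that theorem hold in every dimension in which there is an exceptional polynomial?

\end{document}
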